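# Non-reduced spectral curves and the mirrors of the quaternionic branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higgs bundles for the real groups $SU^*(2m)$, $SO^*(4m)$ and $Sp(m,m)$ define BAA-branes all of whose spectral curves are non-reduced. Over smooth reduced spectral curves, we construct a Fourier–Mukai transform for these branes. Its kernel is a family of Hecke eigenbranes with a non-trivial Arthur $SL(2)$, parametrized by Higgs bundles for the Nadler group. We then compute the three mirrors. They are, respectively, the trivial bundle, the exterior powers of the Dirac–Higgs bundle (one for each Toledo invariant), and the spinor bundle of the Dirac–Higgs bundle.

## Introduction

Let $\Sigma$ be a compact Riemann surface of genus $g\ge2$ and $G$ a complex semisimple group. The moduli space of $G$-Higgs bundles on $\Sigma$ is hyperkähler, and its smooth Hitchin fibres are dual to those for the Langlands dual group ${}^LG$ [DP]. According to Kapustin and Witten [KW], this duality should exchange complex Lagrangians (BAA-branes) with hyperholomorphic bundles on hyperkähler subvarieties (BBB-branes).

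Every real form $G_0$ of $G$ gives a BAA-brane. Baraglia and Schaposnik [BS] conjectured that its mirror is supported on the Higgs bundles for Nadler's subgroup $H\subset{}^LG$ [N]. Hitchin [H2] found the bundle on this support for $U(m,m)$, where the components of the brane correspond to exterior powers of the Dirac–Higgs bundle. Hameister, Luo and Morrissey [HLM] generalized his proposal to tempered spherical varieties, whose Higgs fields are generically regular.

For $G_0=SU^*(2m)$, $SO^*(4m)$ and $Sp(m,m)$ the Higgs field is nowhere regular. Its characteristic polynomial is a square $p^2$, and its spectral data is a rank two bundle on the curve $S=\{p=0\}$ [HS]. Branco [B] described these Hitchin fibres and argued in favour of the conjectured support. In [B, Chapter 9] he pointed out that a Fourier–Mukai transform is missing, and asked for the hyperholomorphic bundles. The extensions of the transform to singular curves that we know of (see [A, PT, T]) do not reach this situation.

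We construct a transform adapted to these fibres and use it to answer the question. Let $\mathcal A$ be the set of polynomials $p$ for which $S$ is smooth, and let $i:\mathcal N\to\mathcal M(G)$ be the stack of Higgs bundles with $p(\Phi)=0$ for some $p\in\mathcal A$. In each case $H$ commutes with an $SL(2,\mathbb C)$ in ${}^LG$, since the standard representation of ${}^LG$ is $\mathbb C^m\otimes\mathbb C^2$, $\mathbb C^{2m}\otimes\mathbb C^2$ or $(\mathbb C^{2m}\otimes\mathbb C^2)\oplus\mathbb C$. Our first result is made precise in Theorem 4.2.

**Theorem A.** *There is a vector bundle $\mathcal K$ on $\mathcal N\times_{\mathcal A}\mathcal M(H)$ which is a family of eigenbranes for the basic minuscule Hecke operators. The eigenvalue is the universal $H$-bundle, with cohomological grading given by the weights of $SL(2,\mathbb C)$. The rank of $\mathcal K$ is $1$ for $SU^*(2m)$ and $SO^*(4m)$, and $2^{2m(g-1)}$ for $Sp(m,m)$.*

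Let $\Psi:D^b(\mathcal M(H))\to D^b(\mathcal M(G))$ be the transform with kernel $\mathcal K$. Write $j:\mathcal M(G_0)\to\mathcal M(G)$ for the natural map, $d=\dim\mathcal A$, and $\delta$ for the line bundle with fibre $\det R\Gamma(\Sigma,V)$ at $(V,\Phi)$. For $H=Sp(2m,\mathbb C)$, the Dirac–Higgs bundle $D$ is orthogonal of rank $4m(g-1)$. Let $\Delta$ be its spinor bundle, normalized as in Section 3.

**Theorem B.** *Over $\mathcal A$ the following hold.*

1. *For $SU^*(2m)$ we have $\Psi(\mathcal O)\cong j_*(\delta^2)[-d]$.*
2. *For $SO^*(4m)$, let $\mathcal M_k$ consist of the Higgs bundles $(W,\beta,\gamma)$ with $\deg W=2m(g-1)-k$. Then $\Psi(\Lambda^kD)\cong j_*(\delta|_{\mathcal M_k})[-d]$ for $0\le k\le4m(g-1)$.*
3. *For $Sp(m,m)$ we have $\Psi(\Delta^*)\cong j_*(\delta)[-d]$.*

*Each of these bundles is the only object with the given transform. The first two are hyperholomorphic, and the third is projectively hyperholomorphic.*

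The line bundles $\delta^2$ and $\delta$ are the half-canonical twists along the Hitchin fibres. Theorem 5.2 gives a second description of the mirrors: their fibres are the lowest Ext groups between the eigenbranes and the real brane.

The group $Sp(m,m)$ behaves differently from the other two. Line bundles on the abelian part of $\mathcal N$ are parametrized by the Hitchin fibre of $SO(2m+1,\mathbb C)$, which is the wrong group. The Nadler group $Sp(2m,\mathbb C)$ appears only when line bundles are replaced by spinor bundles.

Several ideas come from earlier work. The relation between Arthur's $SL(2)$ and branes is due to Frenkel and Gukov (see [F]). Fock spaces of Dirac–Higgs bundles were proposed as BBB-branes by Gaiotto [G]. The conjectures of Ben-Zvi, Sakellaridis and Venkatesh [BZSV] predict answers of this general shape. The abelianization in Section 2 is a case of the general theory of Früh [Fr], although we need finite data which his cameral description determines only up to isogeny.

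Throughout, "mirror" refers to $\Psi$, and Theorem A is the justification for the word. We do not construct an equivalence between the whole Higgs stacks for $G$ and ${}^LG$. As in [B] and [H2], the curve $S$ is assumed smooth.

Section 1 fixes notation. Section 2 locates the real branes inside $\mathcal N$, and Section 3 studies the spinor bundle. Theorems A and B are proved in Sections 4 and 5.

## 1. General background

Let $K$ be the canonical bundle of $\Sigma$ and fix a square root $K^{1/2}$. We work with moduli stacks and impose no stability condition. All functors are derived. The three cases are labelled as follows, with $a_i,b_i\in H^0(\Sigma,K^i)$.

| | $G_0$ | $G$ | $H$ | $p(\lambda)$ |
|---|---|---|---|---|
| (A) | $SU^*(2m)$ | $SL(2m,\mathbb C)$ | $PGL(m,\mathbb C)$ | $\lambda^m+a_2\lambda^{m-2}+\dots+a_m$ |
| (C) | $Sp(m,m)$ | $Sp(4m,\mathbb C)$ | $Sp(2m,\mathbb C)$ | $\lambda^{2m}+b_2\lambda^{2m-2}+\dots+b_{2m}$ |
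| (D) | $SO^*(4m)$ | $SO(4m,\mathbb C)$ | $Sp(2m,\mathbb C)$ | $\lambda^{2m}+b_2\lambda^{2m-2}+\dots+b_{2m}$ |

The base $\mathcal A$ is open in an affine space of dimension $d=(g-1)\dim H$, so every line bundle on it is trivial. The stacks $\mathcal M(H)$ and $\mathcal M(G_0)$ are always restricted to $\mathcal A$. From $\mathcal M(G)$ we delete the fibres over $p^2$ with $p\notin\mathcal A$, so that $i$ is a closed embedding. A subscript $p$ denotes the fibre over $p\in\mathcal A$.

Let $\pi:S\to\Sigma$ be the spectral cover, of degree $n=\deg p$. In cases (C) and (D) it has the involution $\sigma(\lambda)=-\lambda$, with quotient $\rho:S\to\bar S$ and fixed set $R$. We have
$$|R|=4m(g-1),\qquad g_{\bar S}-1=m(2m-1)(g-1),\qquad d-(g_{\bar S}-1)=2m(g-1).\tag{1.1}$$

### 1.1 Real Higgs bundles and spectral data

An $SU^*(2m)$-Higgs bundle is a symplectic bundle of rank $2m$ with a symmetric traceless Higgs field.

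In cases (C) and (D), a $G_0$-Higgs bundle over $\mathcal A$ is a $G$-Higgs bundle $(V,B,\Phi)$ with an involution $\iota$ of $V$ such that
$$\iota\Phi=-\Phi\iota\quad\text{and}\quad B(\cdot,\iota\,\cdot)\text{ is skew-symmetric}.\tag{1.2}$$
In case (C) the eigenbundles of $\iota$ are symplectic. In case (D) they are isotropic, so $V=W\oplus W^*$, and $\Phi$ has components $\beta\in H^0(\Lambda^2W\otimes K)$ and $\gamma\in H^0(\Lambda^2W^*\otimes K)$.

In all three cases $\Phi$ is symmetric for a symplectic form. It therefore satisfies its Pfaffian equation $p(\Phi)=0$ [HS].

A vector bundle $E$ on $S$ gives the Higgs bundle
$$V=\pi_*(E\otimes\pi^*K^{(n-1)/2}),\qquad\Phi=\pi_*\lambda,\tag{1.3}$$
and every Higgs bundle with $p(\Phi)=0$ arises in this way. For $\varepsilon=\pm1$, an *$\varepsilon$-hermitian form* on $E$ is a non-degenerate form $h$ which is linear in the first variable and satisfies $h(t,s)=\varepsilon\,\sigma h(s,t)$. These forms are holomorphic objects.

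**Lemma 1.1.** *Put $\operatorname{tr}(f)=\sum_yf(y)/p'(y)$, the sum being over a fibre of $\pi$. Composition with $\operatorname{tr}$ gives bijections between:*

1. *symplectic forms on $E$, and symplectic forms on $V$ for which $\Phi$ is symmetric;*
2. *hermitian (respectively skew-hermitian) forms on $E$, and symplectic (respectively orthogonal) forms on $V$ for which $\Phi$ is skew-symmetric.*

*Proof.* Relative duality identifies the dual of (1.3), equipped with the transposed Higgs field, with the direct image of $E^*$. The pairing is given by $\operatorname{tr}$. Changing the sign of the Higgs field amounts to applying $\sigma^*$. In the second statement $p'$ is odd, so $\operatorname{tr}(\sigma f)=-\operatorname{tr}(f)$, which reverses the symmetry. ∎

### 1.2 Dual fibres

In case (A), let $\mathrm{Ab}$ be the stack of line bundles $u$ on $S$ with a trivialization of $\operatorname{Nm}_\pi u$. Here $\mathcal M(H)$ is the quotient of Picard stacks $\operatorname{Pic}(S)/\pi^*\operatorname{Pic}(\Sigma)$.

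In the other two cases, Lemma 1.1 identifies $\mathcal M(H)$ with the stack $P$ of hermitian line bundles. Equivalently, these are line bundles with trivialized $\rho$-norm. Each $P_p$ is a $\mu_2$-gerbe over the Prym variety of $\rho$.

Let $Q$ be the stack of hermitian line bundles $u$ with an isometry $c:u|_R\to\mathcal O_R$. Its points are the torsors on $\bar S$ for
$$J=\{f\in\rho_*\mathbb G_m: f\,\sigma f=1,\ f|_R=1\}.$$
The map $f\mapsto f/\sigma f$ identifies $\rho_*\mathbb G_m/\mathbb G_m$ with $J$. It is surjective near $R$ because $f=(1+f)/\sigma(1+f)$ for $f\in J$. Hence $\eta\mapsto\eta\otimes\sigma^*\eta^{-1}$ gives
$$Q\cong\operatorname{Pic}(S)/\rho^*\operatorname{Pic}(\bar S).$$
This is the Hitchin system for $SO(2m+1,\mathbb C)$ [H1]. For $I\subset R$, the class of $\mathcal O(I)$ is $(\mathcal O,c_I)$, where $c_I$ equals $-1$ on $I$ and $1$ elsewhere. Indeed, $\sigma$ changes the sign of the local generator $\lambda^{-1}$.

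Set $\mathrm{Ab}=P$ in case (C) and $\mathrm{Ab}=Q$ in case (D).

The Deligne pairing, normalized by $\langle\mathcal O(y),\xi\rangle=\xi_y$, makes $\operatorname{Pic}(S)$ self-dual and makes the norm transpose to the pull-back. In cases (A) and (D) it therefore descends to a perfect pairing on $\mathrm{Ab}\times_{\mathcal A}\mathcal M(H)$. We use two standard results.

* **[CZ, Theorem A.4.6].** The Poincaré bundle of such a dual pair is the kernel of an equivalence of derived categories. In particular, the line bundle attached to a non-zero point has no cohomology.
* **[Br, Theorems 5.1 and 5.4].** Let $A$ be an abelian variety and $\mathcal E$ a vector bundle on $A\times A$. If its restrictions $\mathcal E_a$ are simple and $\operatorname{Ext}^*(\mathcal E_a,\mathcal E_b)=0$ for $a\ne b$, then $\mathcal E$ is the kernel of an equivalence.

## 2. The non-abelian component

By Section 1.1, a point of $\mathcal N_p$ is a rank two bundle $E$ on $S$ together with

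* a trivialization of $\operatorname{Nm}_\pi\det E=\det V$, in case (A);
* a hermitian form $h$, in case (C);
* a skew-hermitian form $h$, in case (D).

In case (D) we orient $V$ so that $\operatorname{Pf}\Phi$ is the same multiple of $b_{2m}$ as it is for $SO^*(4m)$-Higgs bundles.

Give $\det E$ the hermitian form $-\varepsilon\det h$. In case (D), the form $h_x$ is alternating at each $x\in R$, and so gives an isometry $c:\det E|_R\to\mathcal O_R$. Thus in every case the determinant defines a morphism
$$\alpha:\mathcal N\to\mathrm{Ab}.$$

In cases (A) and (C), let $z:Z=\mathcal A\to\mathrm{Ab}$ be the unit section. In case (D), let $z:Z\to Q$ be the fibre of $Q\to P$ over the unit section. Then $Z=\bigsqcup Z_k$, where $Z_k$ is the finite étale cover of $\mathcal A$ parametrizing the points $(\mathcal O,c_I)$ with $|I|=k$.

**Proposition 2.1.**

1. *The morphism $\alpha$ is smooth and surjective.*
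2. *We have $\mathcal M(G_0)\cong\mathcal N\times_{\mathrm{Ab}}Z$. In case (D), the part over $Z_k$ is $\mathcal M_k$.*
3. *The fibres of $\mathcal M(G_0)\to Z$ carry only constant functions.*

*Proof.* (1) In case (A), $\alpha$ is a base change of the determinant map on the stack of rank two bundles.

In the other cases, $\varepsilon$-hermitian bundles are étale locally isomorphic on $\bar S$, so they are the torsors for a smooth unitary group scheme. Since $\bar S$ is a curve, $\alpha$ is smooth provided the determinant is a smooth surjection of group schemes. In case (C) the determinant is split by $\operatorname{diag}(u,1)$.

In case (D), take the local model $h(s,t)=s\wedge\sigma t$. A matrix $\phi$ is an isometry exactly when $\sigma\phi=\phi/\det\phi$. So the determinant takes values in $J$, and its kernel is $SL(2)$ over $\bar S$. It is onto, because $f\cdot\operatorname{diag}(1,(f\,\sigma f)^{-1})$ is an isometry with determinant $f/\sigma f$.

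The bundles $u\oplus\mathcal O$ in cases (A) and (C), and $\eta\oplus\sigma^*\eta^{-1}$ in case (D), show that $\alpha$ is surjective.

(2) Case (A) is Lemma 1.1(1). In the other cases, an involution satisfying (1.2) is a $\sigma$-semilinear involution of $E$ for which
$$b(s,t)=h(s,\iota t)$$
is a symplectic form, that is, a trivialization of $\det E$.

Conversely, any trivialization $b$ determines a semilinear map $\iota$ by this formula. Choose a frame in which $b$ has the standard matrix $J_0$, and write $h(s,t)=s^{T}X\sigma t$ and $\iota t=C\sigma t$. Then $\sigma X=\varepsilon X^T$ and $\sigma C=X^{-1}J_0$. Therefore
$$\iota^2=C\,\sigma C=\varepsilon X^{-T}J_0X^{-1}J_0=-\varepsilon/\det X.$$
So $\iota$ is an involution exactly when $b$ is an isometry from $\det E$ to $\mathcal O$. This is the required fibre product.

In case (D), the formula for $b$ shows that $\iota$ acts on $E_x$ by the sign $c(x)$, for $x\in R$. Up to a fixed line, $E_x$ is the cokernel of $\Phi$ at $\pi(x)$. Hence $c(x)=-1$ exactly when $\gamma$ degenerates there. The section $\operatorname{Pf}\beta\cdot\operatorname{Pf}\gamma$ is a multiple of $b_{2m}$, which has simple zeros. It follows that
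$$|I|=\deg(\det W^*\otimes K^m)=2m(g-1)-\deg W.$$

(3) In case (A) the fibre is the stack of $SL(2)$-bundles on $S$. In case (D), the bundle $E(-I)$ descends to a rank two bundle on $\bar S$ with fixed determinant. In case (C), $\iota_x=h_x^{-1}b_x$ is traceless, so $(E,\iota)$ is a quasi-parabolic rank two bundle on $\bar S$ with fixed determinant. These are the descriptions in [HS]. Each of the three stacks is smooth and irreducible, and has a dense open substack with a projective moduli space. ∎

## 3. The spinor bundle

In this section $H=Sp(2m,\mathbb C)$. For $\xi\in P$, let $(U,\varphi)$ be the corresponding Higgs bundle and put $F=\xi\otimes\pi^*K^{m+1/2}$. Then $\pi_*F=U\otimes K$ and $\pi_*F(-R)=U$. The Dirac–Higgs bundle has fibre
$$D_\xi=\mathbb H^1(\Sigma,U\xrightarrow{\varphi}U\otimes K)=\bigoplus_{x\in R}F_x.\tag{3.1}$$

Serre duality gives $D$ a non-degenerate symmetric form. Up to a constant, it is
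$$(s,t)=\sum_{x\in R}\operatorname{Res}_x\frac{h(s,t)}{\lambda p'(\lambda)}.$$
The differential in this formula has poles only on $R$, and they are simple. The decomposition (3.1) is orthogonal.

Suppose that $H^0(F(-R))=0$. Then $L=H^0(S,F)$ embeds in $D_\xi$. It has half the dimension by Riemann–Roch and Serre duality, and it is isotropic by the residue theorem. On this open set we define the irreducible Clifford module
$$\Delta=\operatorname{Cl}(D)/\operatorname{Cl}(D)L.$$

For $y\in S\setminus R$, let $\tau_y(\xi)=\xi(\sigma y-y)$. By (3.1) there is a canonical isometry $\tau_y^*D\cong D$ on $P_p$. When $p$ is fixed, we omit constant one-dimensional factors from isomorphisms.

**Proposition 3.1.** *The bundle $\Delta$ extends uniquely to a bundle of irreducible $\operatorname{Cl}(D)$-modules on $P$. On $P_p$ there is a Clifford-linear isomorphism*
$$\Delta\cong\tau_y^*\Delta\otimes\xi_y^{-1}.\tag{3.2}$$

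*Proof.* Consider the locus in $P_p$ where $F(\sigma y-R)$ has a non-zero section. The norm of the divisor of such a section lies in a fixed linear system on $\bar S$, of degree $2g_{\bar S}-1$ and dimension $g_{\bar S}-1$. Only finitely many effective divisors have a given norm. By (1.1), the locus has codimension at least $2m(g-1)\ge2$.

This locus contains the one where $H^0(F(-R))\ne0$. Étale locally on the smooth stack $P$, the algebra $\operatorname{Cl}(D)$ is a matrix algebra, and $\Delta$ is its standard module tensored with a line bundle. Line bundles extend uniquely across codimension two, so $\Delta$ does too.

For the same reason it suffices to construct (3.2) where $H^0(F(\sigma y-R))=0$. On this set $H^0(F(\sigma y))$ embeds in $D$, and $H^1(F(-y))=0$ by Serre duality. The two maximal isotropic subspaces
$$L=H^0(F),\qquad L'=H^0(F(\sigma y-y))$$
therefore meet in the hyperplane $H^0(F(-y))$. Moreover,
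$$L'/(L\cap L')\cong F(\sigma y)_{\sigma y}\cong\xi_{\sigma y}\cong\xi_y^{-1}.$$

An element of $L'$ outside $L$ has a non-zero class in $\operatorname{Cl}(D)/\operatorname{Cl}(D)L$, and $L'$ annihilates this class. Right multiplication thus gives a nowhere zero map
$$\bigl(\operatorname{Cl}(D)/\operatorname{Cl}(D)L'\bigr)\otimes L'/(L\cap L')\longrightarrow\operatorname{Cl}(D)/\operatorname{Cl}(D)L.$$
Both sides are irreducible, so it is an isomorphism. ∎

The spinor bundle gives a self-duality of the symplectic Hitchin system.

**Proposition 3.2.** *The bundle on $P\times_{\mathcal A}P$ with fibre $\Delta_{u\otimes\xi}$ at $(u,\xi)$ is the kernel of an autoequivalence of $D^b(P)$.*

*Proof.* The adjunction maps between kernels commute with base change, so we may fix $p$. A point of $R$ gives a splitting $P_p=A\times B\mu_2$, where $A$ is the Prym variety.

The automorphism $-1$ of $\xi$ acts on $D$ by $-1$. Its eigenbundles in $\Delta$ are therefore the half-spinor bundles $\Delta^\pm$. The functor is the sum of two functors on $D^b(A)$, whose kernels are the families of translates of $\Delta^+$ and of $\Delta^-$.

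Write $u\in A$ as $\eta\otimes\sigma^*\eta^{-1}$, and represent $\eta$ by a divisor disjoint from $R$. Iterating (3.2) gives $t_u^*\Delta\cong\Delta\otimes\langle\eta,\cdot\rangle^{-1}$. By (3.1),
$$\operatorname{End}\Delta=\operatorname{Cl}(D)\cong\bigoplus_{I\subset R}\langle\mathcal O(I),\cdot\rangle.$$
Consequently,
$$\bigoplus_\pm\operatorname{Ext}^*_A(t_u^*\Delta^\pm,\Delta^\pm)\cong\bigoplus_{I\subset R}H^*\bigl(P_p,\langle\eta(I),\cdot\rangle\bigr).$$

A summand on the right vanishes unless $\eta(I)$ is zero in $Q$, and this forces $u=0$. If $\eta$ is trivial, the remaining summands are those for which $c_I$ is constant, namely $I=\emptyset$ and $I=R$. The degree zero part then has dimension two, so $\Delta^+$ and $\Delta^-$ are simple. The criterion quoted from [Br] applies. ∎

**Remark 3.3.** No line bundle on $P_p$ satisfies (3.2) for every $y$. Otherwise $\langle\eta,\cdot\rangle$ would be trivial whenever $\eta\cong\sigma^*\eta$, which fails for $\eta=\mathcal O(I)$ with $I\ne\emptyset,R$. The bundles $\Delta^\pm$ are semi-homogeneous in the sense of Mukai [M].

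The proposal in [B, Chapter 6] uses the same quotient of the Prym variety for $SO^*(4m)$ and $Sp(m,m)$. For $SO^*(4m)$ this corresponds to our map to $Q$. For $Sp(m,m)$ the real locus is preserved by all the $2$-torsion points of the Prym variety, so that quotient is not available.

## 4. Hecke operators

### 4.1 The kernel

In case (D) we need one more line bundle. At $(u,c)\in Q$, the isometry $c$ identifies $D_u$ with the fibre $D_0$ at the unit section. Set
$$\Theta_{(u,c)}=\operatorname{Hom}_{\operatorname{Cl}(D_0)}(\Delta_0,\Delta_u).$$
The translation of $Q_p$ by $\mathcal O(-y)$ covers $\tau_y$, and we denote it by the same symbol. By (3.2),
$$\Theta\cong\tau_y^*\Theta\otimes u_y^{-1}.\tag{4.1}$$

**Definition 4.1.** Let $\mathcal K=\mathcal L\otimes(\alpha\times1)^*\mathcal P$, where the line bundle $\mathcal L$ on $\mathcal N$ and the bundle $\mathcal P$ on $\mathrm{Ab}\times_{\mathcal A}\mathcal M(H)$ are as follows.

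| | $\mathcal L$ | $\mathcal P$ |
|---|---|---|
| (A) | $\delta^2\otimes\det R\Gamma(S,\det E)^{-1}$ | $\langle u,\xi\rangle$ |
| (C) | $\delta$ | $\Delta_{u\otimes\xi}$ |
| (D) | $\delta\otimes\alpha^*\Theta$ | $\langle\eta,\xi\rangle$ |

Let $\mathrm{FM}:D^b(\mathcal M(H))\to D^b(\mathrm{Ab})$ be the functor with kernel $\mathcal P$. The transform with kernel $\mathcal K$ is then
$$\Psi(\mathcal B)=i_*\bigl(\mathcal L\otimes\alpha^*\mathrm{FM}(\mathcal B)\bigr).$$
By Section 1.2 and Proposition 3.2, $\mathrm{FM}$ is an equivalence in all three cases. The relative canonical bundles are pulled back from $\mathcal A$, hence trivial. So the inverse of $\mathrm{FM}$ has kernel $\mathcal P^*[d]$.

### 4.2 The eigenvalue

Fix $p\in\mathcal A$ and a point $x\in\Sigma$ over which $\pi$ is unramified. We use the minuscule modifications of $V$ at $x$ determined by a hyperplane of $V_x$ in case (A), a Lagrangian subspace in case (C), and an isotropic line in case (D). They correspond to the standard, spin and vector representations of the dual Lie algebra.

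The Higgs field extends to the modification exactly when $\Phi_x$ preserves the subspace. The Hecke correspondence is thus the derived zero locus of the vertical vector field defined by $\Phi_x$ on a bundle of flag varieties over $\mathcal M(G)$. Let $f$ and $f'$ be its projections to the original and the modified Higgs bundle. The classical Hecke operator (see [KW, DP]) is
$$T_x=f'_*f^*.$$

In case (A) the modified bundle has determinant $\mathcal O(-x)$. In case (C) its symplectic form takes values in $\mathcal O(-x)$. We define $\mathcal N'$ and $\mathcal K'$ in the target by the same formulas as before, with two conventions. In case (C) we put $\alpha(E')=\det E'\otimes\pi^*\mathcal O(x)$. In case (A) we let $\xi$ range over $\operatorname{Pic}(S)$, since the standard representation is only a projective representation of $H$.

In every case, the universal bundle has fibre $U_x\cong\bigoplus_{\pi(y)=x}\xi_y$.

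**Theorem 4.2.** *Over $p$, the cohomology sheaves of $T_x(i_*\mathcal K)$ are*
$$\mathcal H^r\bigl(T_x(i_*\mathcal K)\bigr)\cong i_*\mathcal K'\otimes\mathbb E^r.$$
*In cases (A) and (D), $\mathbb E^{\pm1}=U_x$ and the other $\mathbb E^r$ vanish. In case (C), $\mathbb E^r=\Lambda^{m+r}U_x$.*

These are the $SL(2,\mathbb C)$-weight spaces of the standard, vector and spin representations, so this is Theorem A.

*Proof.* On $\mathcal N_p$ the element $\Phi_x$ is conjugate to a fixed semisimple element, with eigenspaces $E_y$. Its classical zero locus $Y$ in the flag bundle is smooth over $\mathcal N_p$, and the vector field is non-degenerate in the normal directions. The Koszul complex gives
$$\mathcal H^{-e}(f^*i_*\mathcal K)\cong f^*\mathcal K\otimes\Omega^e_f\quad\text{on }Y.\tag{4.2}$$
On the right, and from now on, $f$ and $f'$ denote the restrictions to $Y$.

We compare $f^*\mathcal K$ with $f'^*\mathcal K'$ on each component of $Y$. For a line bundle, we write $\delta/\delta'$ and so on for the ratio of the two pull-backs.

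If $\ell\subset E_y$ is a line, put $M=E_y/\ell$. Then $u_y=\det E_y=\ell\otimes M$, and the tangent bundle of $\mathbb P(E_y)$ is $T=M\otimes\ell^{-1}$. If $E'=\ker(E\to M)$ near $y$, then $E'_y$ has $M$ as a subspace and $\ell$ as a quotient. So the relative tangent bundle for the inverse modification is $T^{-1}$.

*Case (A).* There is one component $\mathbb P(E_y)$ for each $y$ over $x$, and $E'=\ker(E\to M)$. We have $\delta/\delta'=M$ and $\det E'=u(-y)$. Hence
$$\mathcal L/\mathcal L'=M^2\otimes u_y^{-1}=T,\qquad\mathcal P/\mathcal P'=\xi_y.$$

*Case (D).* The eigenvalues of $\Phi_x$ are non-zero, so every eigenline is isotropic. Again there is one component $\mathbb P(E_y)$ for each $y$. The bundle $E'$ is obtained by lowering $E$ at $y$ along $\ell$, and raising it at $\sigma y$ along $\ell^\perp\cong M^{-1}$. Thus $\delta/\delta'=M^2$ and $\alpha(E')=\tau_y\alpha(E)$. By (4.1), we again obtain
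$$\mathcal L/\mathcal L'=T,\qquad\mathcal P/\mathcal P'=\xi_y.$$

In these two cases $f'$ is a $\mathbb P^1$-bundle on each component, with relative canonical bundle $T$, while $\Omega^1_f=T^{-1}$. The term $e=0$ of (4.2) contributes $\mathcal K'\otimes\xi_y$ in degree $1$. The term $e=1$ contributes the same bundle in degree $-1$. Summing over $y$ gives the result.

*Case (C).* For each of the $m$ pairs $\{y,\sigma y\}$ over $x$, an invariant Lagrangian consists of a subspace $\ell\subset E_y$ and its annihilator in $E_{\sigma y}$. There are three possibilities for each pair.

* If $\ell=0$, then $E'=E(-y)$ near the pair. So $\delta/\delta'$ acquires the factor $u_y$, and $\alpha(E)$ is translated by $\tau_y$. By (3.2), $\Delta_{u\otimes\xi}$ changes by $u_y^{-1}\otimes\xi_y^{-1}$. The total factor is $\xi_y^{-1}=\xi_{\sigma y}$.
* If $\ell=E_y$, the total factor is $\xi_y$, by symmetry.
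* If $\ell$ is a line, then $\alpha(E)$ is unchanged, and $\delta/\delta'$ acquires the factor $M\otimes(E_{\sigma y}/\ell^\perp)=T$.

On a component with $k$ pairs of the third kind, $f$ and $f'$ are $(\mathbb P^1)^k$-bundles. Applying the calculation above to each factor, the $e$-th sheaf in (4.2) contributes only in degree $k-2e$, with multiplicity $\binom ke$. These degrees have the same parity, so the spectral sequence degenerates on each component.

Recording the degree by a variable $t$ and adding over the components, we obtain
$$\prod_{\{y,\sigma y\}}(\xi_y+\xi_{\sigma y}+t+t^{-1})=t^{-m}\prod_{\pi(y)=x}(1+t\,\xi_y)=\sum_rt^r\,\Lambda^{m+r}U_x.\qquad∎$$

**Remarks 4.3.**

1. The eigenvalue forces the support. Near a Higgs bundle with $\Phi_x$ regular, the projection $f'$ is finite, so $T_x$ of a sheaf has no cohomology in positive degree. Eigenvalues of this kind at general $x$ can therefore occur only on nowhere regular Higgs bundles. In the fibre over $p^2$, these form $\mathcal N_p$.
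2. It also forces the twist. If a line bundle has degree $e$ on the $\mathbb P^1$-fibres of $f'$, the calculation produces $H^*(\mathcal O(e))\oplus H^*(\mathcal O(e+2))[1]$. This is $\mathbb C[1]\oplus\mathbb C[-1]$ only for $e=-2$.

## 5. Mirror symmetry

We now prove Theorem B. For a line bundle $N$ on $Z$, define a vector bundle on $\mathcal M(H)$ by
$$\mathcal B_N=\operatorname{pr}_*\bigl(\mathcal P^*|_{Z\times_{\mathcal A}\mathcal M(H)}\otimes N\bigr).\tag{5.1}$$
Since the inverse of $\mathrm{FM}$ has kernel $\mathcal P^*[d]$, we have $\mathrm{FM}(\mathcal B_N)\cong z_*N[-d]$. Proposition 2.1 and flat base change give
$$\Psi(\mathcal B_N)\cong j_*\bigl(\mathcal L|_{\mathcal M(G_0)}\otimes N\bigr)[-d].\tag{5.2}$$
In case (D) the same holds with $Z_k$ and $\mathcal M_k$ in place of $Z$ and $\mathcal M(G_0)$.

### 5.1 The groups $SU^*(2m)$ and $Sp(m,m)$

Here $Z$ is the unit section, and we take $N=\mathcal O$.

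In case (A), $\mathcal P$ is trivial along $Z$, so $\mathcal B_N=\mathcal O$. The line $\det R\Gamma(S,\mathcal O)$ comes from $\mathcal A$, so $\mathcal L$ restricts to $\delta^2$.

In case (C), $\mathcal P$ restricts to $\Delta$. So $\mathcal B_N=\Delta^*$, and $\mathcal L=\delta$. This proves parts 1 and 3.

### 5.2 The group $SO^*(4m)$

For $I\subset R$, let $D_I\subset D_0$ be the sum of the lines in (3.1) indexed by $I$. Take $N=\det D_I$ on $Z_k$.

The restriction of $\mathcal P$ to $I\in Z_k$ is $\bigotimes_{x\in I}\xi_x$, which is self-dual by the hermitian form. Hence
$$\mathcal B_N=\bigoplus_{|I|=k}\det\Bigl(\bigoplus_{x\in I}F_x\Bigr)=\Lambda^kD.$$

It remains to show that $\Theta\otimes N$ is trivial on $Z_k$. The fibre of $\Theta$ at $(\mathcal O,c_I)$ consists of the endomorphisms of $\Delta_0$ which anticommute with $D_I$ and commute with $D_{R\setminus I}$. Since $|R|$ is even, this line in $\operatorname{Cl}(D_0)$ is $\det D_I$ for even $k$, and $\det D_{R\setminus I}$ for odd $k$.

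For even $k$, we get $\Theta\otimes N=(\det D_I)^2$, which the quadratic form trivializes. For odd $k$, we get $\Theta\otimes N=\det D_0$, which comes from $\mathcal A$. This proves part 2.

### 5.3 Uniqueness and the connection

Suppose that $\Psi(\mathcal B)\cong\Psi(\mathcal B_N)$. The map $i$ is a closed embedding and $\alpha$ is faithfully flat. So $\mathrm{FM}(\mathcal B)[d]$ is a vector bundle on the smooth closed substack $z(Z)$, with the same pull-back to $\mathcal N$ as $z_*N$.

Over $z(Z)$, the map $\alpha$ is smooth and its fibres carry only constant functions. Pull-back of vector bundles is therefore fully faithful. Thus $\mathrm{FM}(\mathcal B)\cong\mathrm{FM}(\mathcal B_N)$, and so $\mathcal B\cong\mathcal B_N$.

The bundle $D$ is defined on the whole stable locus for $H$. Its fibres are spaces of harmonic $U$-valued $1$-forms, and $L^2$-projection gives a hyperholomorphic connection ([H2, Section 7], [Bl, Theorem 2.6.3]).

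The Hodge star, combined with the quaternionic structure of $U$, preserves harmonic forms. It converts the $L^2$ product into the symmetric form on $D$. So the projection is also orthogonal for the symmetric form, and the connection preserves that form.

We obtain hyperholomorphic connections on $\Lambda^kD$ and on the bundle of algebras $\operatorname{Cl}(D)=\operatorname{End}\Delta$. The latter is a hyperholomorphic projective connection on $\Delta^*$. This completes the proof of Theorem B. ∎

**Remarks 5.1.**

1. Let $\mathfrak g=\mathfrak k\oplus\mathfrak m$ be the complexified Cartan decomposition. The canonical bundle of $\mathcal M(G_0)$ is $\det R\Gamma(\mathfrak k)\otimes\det R\Gamma(\mathfrak m\otimes K)^{-1}$. The difference $\mathrm{ch}_2(\mathfrak k)-\mathrm{ch}_2(\mathfrak m)$ equals $4\,\mathrm{ch}_2(V)$ in case (A) and $2\,\mathrm{ch}_2(V)$ in the other cases. In case (D) this holds up to terms in $c_1(W)$, and $\det W$ is fixed over each point of $Z$. So the line bundles in Theorem B have half the canonical class along each Hitchin fibre.
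2. Theorem 4.2 is unchanged if $\mathcal K$ is tensored with a line bundle from $\mathcal M(H)$. As with any normalization of a Poincaré bundle, this twists the mirrors but does not change their projectivizations.

### 5.4 Ext groups

Let $\mathcal F$ be one of the sheaves $j_*(\delta^2)$, $j_*(\delta|_{\mathcal M_k})$ or $j_*(\delta)$ in Theorem B, and let $\mathcal B$ be its mirror. For $\xi\in\mathcal M(H)_p$, let $\mathcal K_\xi$ be the corresponding eigenbrane on $\mathcal N_p$.

**Theorem 5.2.** *We have $\operatorname{Ext}^r_{\mathcal M(G)}(i_*\mathcal K_\xi,\mathcal F)=0$ for $r<d$, and*
$$\operatorname{Ext}^d_{\mathcal M(G)}(i_*\mathcal K_\xi,\mathcal F)\cong\mathcal B_\xi.$$

*Proof.* By (5.2), $\mathcal F=i_*\mathcal G$ with $\mathcal G=\mathcal L\otimes\alpha^*z_*N$. This sheaf is flat over $\mathcal A$. By adjunction, the groups in question are $\operatorname{Ext}^r_{\mathcal N}(i^*i_*\mathcal K_\xi,\mathcal G)$.

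The complex $i^*i_*\mathcal K_\xi$ lies in non-positive degrees, has $\mathcal H^0=\mathcal K_\xi$, and is supported on $\mathcal N_p$. Local coordinates at $p$ form a $\mathcal G$-regular sequence of length $d$. So the local Ext sheaves from any coherent sheaf supported on $\mathcal N_p$ to $\mathcal G$ vanish below degree $d$.

This gives the vanishing. It also identifies the group in degree $d$, up to the line $\det T_p\mathcal A$, with $\operatorname{Hom}(\mathcal K_\xi,\mathcal G|_{\mathcal N_p})$. The factors $\mathcal L$ cancel. By Proposition 2.1(3), what remains is the direct sum of the spaces $\mathcal P^*_{(w,\xi)}\otimes N_w$ over the points $w$ of $Z$ (of $Z_k$ in case (D)) above $p$. By (5.1), this is $\mathcal B_\xi$. ∎

## 6. Further questions

1. **Singular reduced curves.** The three mirror bundles extend to the whole stable locus for $H$, the last one projectively. One would like to extend $\mathcal K$ as well. The first difficulty is that the determinant of a torsion-free sheaf on a singular curve is not defined in families.
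2. **The full duality.** In the equivalence conjectured by Pădurariu and Toda [PT], we expect the objects in the image of $\Psi$ to correspond to ind-coherent sheaves whose singular support is governed by Arthur's $SL(2)$. We have not proved this compatibility.
3. **Other real forms.** The groups $E_{6(-26)}$ and $E_{7(-25)}$ have restricted root systems of the same types as $SU^*(6)$ and $SO^*(12)$. It is natural to expect the same mirror bundles, with $Spin(8)$ in the role played here by $SL(2)$.

## References

[A] D. Arinkin, *Autoduality of compactified Jacobians for curves with plane singularities*, J. Algebraic Geom. 22 (2013).

[B] L. C. Branco, *Higgs bundles, Lagrangians and mirror symmetry*, DPhil thesis, Oxford, arXiv:1803.01611.

[Bl] J. Blaavand, *The Dirac–Higgs bundle*, DPhil thesis, Oxford, 2015.

[Br] T. Bridgeland, *Equivalences of triangulated categories and Fourier–Mukai transforms*, Bull. London Math. Soc. 31 (1999).

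[BS] D. Baraglia and L. P. Schaposnik, *Real structures on moduli spaces of Higgs bundles*, Adv. Theor. Math. Phys. 20 (2016).

[BZSV] D. Ben-Zvi, Y. Sakellaridis and A. Venkatesh, *Relative Langlands duality*, arXiv:2409.04677.

[CZ] T.-H. Chen and X. Zhu, *Geometric Langlands in prime characteristic*, Compos. Math. 153 (2017).

[DP] R. Donagi and T. Pantev, *Langlands duality for Hitchin systems*, Invent. Math. 189 (2012).

[F] E. Frenkel, *Gauge theory and Langlands duality*, Séminaire Bourbaki, Astérisque 332 (2010).

[Fr] A. Früh, *The singular Hitchin fibration, cameral data, and representation theory*, arXiv:2602.00274.

[G] D. Gaiotto, *S-duality of boundary conditions and the Geometric Langlands program*, arXiv:1609.09030.

[H1] N. Hitchin, *Langlands duality and $G_2$ spectral curves*, Q. J. Math. 58 (2007).

[H2] N. Hitchin, *Higgs bundles and characteristic classes*, in Arbeitstagung Bonn 2013, Progr. Math. 319 (2016).

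[HLM] T. Hameister, Z. Luo and B. Morrissey, *Relative Dolbeault geometric Langlands via the regular quotient*, arXiv:2409.15691.

[HS] N. Hitchin and L. P. Schaposnik, *Nonabelianization of Higgs bundles*, J. Differential Geom. 97 (2014).

[KW] A. Kapustin and E. Witten, *Electric-magnetic duality and the geometric Langlands program*, Commun. Number Theory Phys. 1 (2007).

[M] S. Mukai, *Semi-homogeneous vector bundles on an abelian variety*, J. Math. Kyoto Univ. 18 (1978).

[N] D. Nadler, *Perverse sheaves on real loop Grassmannians*, Invent. Math. 159 (2005).

[PT] T. Pădurariu and Y. Toda, *The Dolbeault geometric Langlands conjecture via limit categories*, arXiv:2508.19624.

[T] Y. Toda, *A proof of Dolbeault geometric Langlands for $\mathrm{GL}_2$ with reduced spectral curves*, arXiv:2602.09359; *The Dolbeault geometric Langlands correspondence for type A groups beyond the elliptic locus*, arXiv:2606.28878.
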